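\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\heading}[1]{\bigskip\centerline{\it #1}\medskip}

\title[Martingale approximation below $L^2$]{Martingale approximation below $L^2$ and the exact range of the Maxwell--Woodroofe condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Q$ be the transition operator of a stationary ergodic Markov chain, $S_n$ the partial sums of a function $f$ of the chain, and $V_n=\sum_{k<n}Q^kf$. If $\liminf E|S_n|/\sqrt n<\infty$, we show that the $L^2$ norm in the Maxwell--Woodroofe condition $\sum\|V_n\|_2/n^{3/2}<\infty$ can be replaced by $\|V_n\|_p$ for any $p>1$, or by $\sqrt{\log\log n}\,\|V_n\|_1$. The resulting central limit theorem contains both that of Maxwell and Woodroofe and the $L^1$ theorem of Gordin. For every rearrangement invariant norm we determine exactly which slowly varying rates for $V_n/\sqrt n$ are sufficient. In particular, the Maxwell--Woodroofe condition works in $L\sqrt{\log L}$ and in no larger space. With no assumption on the growth of $S_n$, we prove the quenched invariance principle under a condition which holds when $f$ is bounded and $\sum\|Q^nf\|_p^p<\infty$ for some $p<2$; this is false for $p=2$. Our counterexamples are bounded and have asymptotically linear variance, which settles two problems of Voln\'y.
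\end{abstract}
\maketitle

\section{Introduction}

Consider a stationary ergodic Markov chain $(\xi_i)$ with transition operator $Q$, and a centered function $f$ on its state space. Put
\[
S_n(f)=\sum_{i=0}^{n-1}f(\xi_i),\qquad V_n=\sum_{i=0}^{n-1}Q^if .
\]
How small must $V_n$ be, and in which sense, for $S_n(f)/\sqrt n$ to be asymptotically normal? There are three classical answers.

Maxwell and Woodroofe \cite{MW} proved the central limit theorem (CLT) under
\begin{equation}\label{mw}
\sum_{n=1}^\infty\frac{\|V_n\|_2}{n^{3/2}}<\infty .
\end{equation}
The invariance principle was added in \cite{PU}, and its quenched form in \cite{CM}.

When $Q$ is normal, it suffices that $f\in(I-Q)^{1/2}L^2$ (\cite{GL}, \cite{KV}, \cite{DL1}), that is, that
\begin{equation}\label{dl}
\sum_{n=1}^\infty\frac{V_n}{n^{3/2}}\quad\text{converges in }L^2 .
\end{equation}
For normal operators this amounts to (cf.\ \cite{Cu1})
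\begin{equation}\label{gl}
\sum_{n=1}^\infty\frac{\|V_n\|_2^2}{n^2}<\infty .
\end{equation}

The third answer, due to Gordin (\cite{G}, see \cite{EJ}), uses first moments only. The CLT holds, with a possibly degenerate limit, if $\sum_n\|Q^nf\|_1<\infty$ and
\begin{equation}\label{growth}
\liminf_{n\to\infty}\frac{\|S_n(f)\|_1}{\sqrt n}<\infty .
\end{equation}
Here the norm is weaker than in \eqref{mw}, but $V_n$ has to stay bounded, whereas \eqref{mw} lets it grow almost like $\sqrt n$.

Voln\'y \cite{Vo} showed that without normality neither \eqref{dl} nor $\|V_n\|_2=o(\sqrt n/\log n)$ gives the CLT. His examples have superlinear variance. In his Remark 8 he asked whether the CLT is restored by linear growth of the variance, or by a moment of order $2+\delta$. With linear variance, a counterexample was known for the rate $o(\sqrt{n/\log n})$, see \cite{KlVo}. Other results on the optimality of \eqref{mw} and of related conditions are in \cite{PU} and \cite{De}; condition \eqref{gl} is studied without normality in \cite{DM}.

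We shall see that the additional hypotheses do not change the critical rate. They do change the norm in which the rate has to be measured, and this leads to new limit theorems.

\medskip
We work in the usual more general setting. Let $(\Omega,\mathcal A,\mu,T)$ be an ergodic invertible dynamical system, and $(\F_i)$ an increasing filtration with $T^{-1}\F_i=\F_{i+1}$. Write
\[
Uh=h\circ T,\qquad S_n(h)=\sum_{i=0}^{n-1}U^ih,\qquad E_0=E(\,\cdot\,|\,\F_0),\qquad Qh=E_0(Uh).
\]
For an integrable $\F_0$-measurable $f$ we have $V_n=\sum_{i<n}Q^if=E_0S_n(f)$. Markov chains correspond to $\F_i=\sigma(\xi_j,\,j\le i)$.

By a \emph{martingale difference} we mean an $\F_1$-measurable $m$ with $E_0|m|<\infty$ and $E_0m=0$ a.s. A function $h$ satisfies the \emph{quenched invariance principle} if, for every bounded Lipschitz functional on $C[0,1]$, the conditional expectation given $\F_0$ of its value at the polygonal line through the points $(i/n,S_i(h)/\sqrt n)$ converges a.s.\ to its expectation for a multiple of Brownian motion. Square integrable martingale differences have this property, with variance $Em^2$ (\cite{DL2}, \cite{DMP}).

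Logarithms are to base 2, and $\ell(n)=\log\log(n+3)$. Let $h^*$ be the decreasing rearrangement of $|h|$ on $(0,1)$. For $1\le L\le\infty$ we use the Lorentz norm
\[
\|h\|_{[L]}=\int_0^1h^*(u)\,\min\{L,\log(2/u)\}^{1/2}\,du .
\]
It satisfies $\|h\|_1\le\|h\|_{[L]}\le\sqrt L\,\|h\|_1$, and $\|h\|_{[L]}\le C_p\|h\|_p$ for $p>1$. The norm $\|\cdot\|_{[\infty]}$ defines the Zygmund space $L\sqrt{\log L}$.

\begin{theorem}\label{t1}
Let $f\in L^1$ be $\F_0$-measurable and
\begin{equation}\label{main}
\sum_{n=1}^\infty\frac{\|V_n\|_{[\ell(n)]}}{n^{3/2}}<\infty .
\end{equation}
Then $f=m+g-Ug+r$, where $m$ is a martingale difference, $g$ is $\F_0$-measurable, and for every $\varepsilon>0$
\begin{equation}\label{rem}
\mu\Big(\max_{i\le n}|S_i(r)|>\varepsilon\sqrt n\ \Big|\ \F_0\Big)\to0\quad\text{a.s.}
\end{equation}
If \eqref{growth} holds as well, then $m\in L^2$, the distributions of $S_n(f)/\sqrt n$ converge to $\mathcal N(0,Em^2)$, and $f-g+Ug$ satisfies the quenched invariance principle.
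\end{theorem}

Condition \eqref{main} follows from either of
\begin{equation}\label{two}
\sum_{n=1}^\infty\frac{\|V_n\|_p}{n^{3/2}}<\infty\ \text{ for some }p>1,\qquad\qquad
\sum_{n=1}^\infty\frac{\sqrt{\ell(n)}\,\|V_n\|_1}{n^{3/2}}<\infty .
\end{equation}
Since \eqref{mw} implies \eqref{growth}, Theorem \ref{t1} contains the CLT of Maxwell and Woodroofe as well as that of Gordin.

The next theorem needs no assumption on the growth of $S_n(f)$. It shows that normality can be dropped from the criterion \eqref{gl} if a logarithmic weight is inserted, and that the weight may depend on the \emph{value} of $V_n$. No factor growing with $n$ is charged where $|V_n|$ is of the order $n^\gamma$.

\begin{theorem}\label{t2}
Let $q>1$ and $\Psi(x)=x^2(1+|\log|x||)^q$, $\Psi(0)=0$. Let $f\in L^2$ be $\F_0$-measurable, and suppose that for some $\gamma>1/2$
\begin{equation}\label{sq}
\sum_{n=1}^\infty n^{2\gamma-2}E\,\Psi(V_n/n^\gamma)<\infty .
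\end{equation}
Then there is a martingale difference $m\in L^2$ such that
\[
\frac1n\,E_0\max_{i\le n}S_i(f-m)^2\to0\quad\text{a.s.\ and in }L^1 ,
\]
hence $f$ satisfies the quenched invariance principle. Condition \eqref{sq} holds with $\gamma=1$ if $\sum_{n\ge0}E\Psi(Q^nf)<\infty$. In particular it holds if $f$ is bounded and
\begin{equation}\label{pp}
\sum_{n=1}^\infty\|Q^nf\|_p^p<\infty\quad\text{for some }1\le p<2 .
\end{equation}
\end{theorem}

Both theorems are optimal. Let $\X$ be a rearrangement invariant Banach function space on $(0,1)$ with $\|1\|_\X=1$, for instance an $L^p$ space, $1\le p\le\infty$, or an Orlicz space. For a random variable $h$ put $\|h\|_\X=\|h^*\|_\X$. This norm dominates $\|h\|_1$ and is contracted by conditional expectations (\cite{BS}, Chapter 2). Define
\[
\kappa_n=\sup\{\|h\|_{[\ell(n)]}:\ \|h\|_\X\le1\}.
\]
We call $(a_n)$ a \emph{rate} if it is positive, nonincreasing, and $a_{2n}/a_n\to1$.

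\begin{theorem}\label{t3}
Let $(a_n)$ be a rate with $\sum_na_n\kappa_n/n=\infty$. On a Bernoulli system there is a bounded centered $\F_0$-measurable $f$ such that
\begin{itemize}
\item[(i)] $\|Q^nf\|_\X=O(a_n/\sqrt n)$, hence $\|V_n\|_\X=O(a_n\sqrt n)$;
\item[(ii)] the series \eqref{dl} converges in $L^2$;
\item[(iii)] $\|S_n(f)\|_2^2/n\to\sigma^2$, where $1\le\sigma^2<\infty$;
\item[(iv)] the distributions of $S_n(f)/\sqrt n$ converge to $\mathcal N(0,\sigma^2)$ along one subsequence, and to $\frac12\mathcal N(0,\sigma^2-1)+\frac12\mathcal N(0,\sigma^2+1)$ along another.
\end{itemize}
\end{theorem}

Theorems \ref{t1} and \ref{t3} together answer the opening question for sums of diffusive size.

\begin{corollary}
Let $(a_n)$ be a rate. The conditions $\|V_n\|_\X=O(a_n\sqrt n)$ and \eqref{growth} imply the CLT for every ergodic adapted process if and only if
\[
\sum_{n=1}^\infty\frac{a_n\kappa_n}n<\infty .
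\]
\end{corollary}

\begin{remark}
The sequence $\kappa_n$ is bounded for $L^p$, $p>1$, and equals $\sqrt{\ell(n)}$ for $L^1$. Thus, under \eqref{growth}, the bound
\[
\|V_n\|_p=O\Big(\frac{\sqrt n}{\log n\,(\log\log n)^s}\Big)
\]
is sufficient exactly for $s>1$ when $1<p\le\infty$, and exactly for $s>3/2$ when $p=1$.

Under \eqref{growth}, the condition $\sum\|V_n\|_\X/n^{3/2}<\infty$ is sufficient if and only if $\kappa_n$ is bounded, that is, $\X\subset L\sqrt{\log L}$. To see the necessity, put $\phi_K(n)=K(K+\log n)^{-2}$. The sums $\sum_n\phi_K(n)/n$ lie between two positive constants for $K\ge1$, and $\phi_K(n)\to0$ as $K\to\infty$. If $\kappa_n\to\infty$, choose $K_j$ with $\sum_n\kappa_n\phi_{K_j}(n)/n\ge j$, and apply Theorem \ref{t3} to $a_n=\sum_j\phi_{K_j}(n)/j^2$.
\end{remark}

\begin{remark}
Take $\X=L^\infty$ and $a_n=1/(\log n\log\log n)$ for large $n$. Theorem \ref{t3} then gives Theorems 1 and 3 of \cite{Vo} with a bounded function and linear variance. For Theorem 2 of \cite{Vo}, let $c_n\to0$ be positive, choose $K_j\ge j$ with $\sum_nc_n\phi_{K_j}(n)/n\le1/j$, and take $a_n=\sum_j\phi_{K_j}(n)/j$. So both questions of \cite[Remark 8]{Vo} have a negative answer, even when the two hypotheses are combined.

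The first of these examples also satisfies \eqref{sq} with $q=1$ and \eqref{pp} with $p=2$. Neither value can therefore be allowed in Theorem \ref{t2}.
\end{remark}

\begin{remark}
Under \eqref{growth}, the decay $\|Q^nf\|_1=O(n^{-1/2}\log^{-s}n)$ with $s>1$ now replaces Gordin's summability condition. Assumption \eqref{growth} cannot be dropped, as independent variables of infinite variance show. Under the first condition in \eqref{two}, the proof gives $\|S_n(f-m)\|_1=o(\sqrt n)$, so that \eqref{growth} is equivalent to $m\in L^2$.

The coboundary cannot be omitted from the invariance principle. Take $f=e-U^{-1}e$ with $(U^ie)$ independent and $\mu(|e|>x)\sim x^{-3/2}$.
\end{remark}

\begin{remark}
For $p=1$, condition \eqref{pp} is the classical criterion for bounded variables, whose quenched form is in \cite{DMP}. It becomes weaker as $p$ increases. Our optimality statements concern conditions on the size of $V_n$ or $Q^nf$. They say nothing about criteria which use other information, such as that of Dedecker and Rio \cite{DR}.
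\end{remark}

\begin{remark}
As in \cite{KV} and \cite{MW}, we approximate $f$ by means of the resolvent (see also \cite{To}). In $L^2$ the approximating martingales are compared through the identity $\|S_n(d)\|_2=\sqrt n\,\|d\|_2$. Only one half of this identity is needed, namely that long blocks control short ones. This half survives below $L^2$, because the square root is concave. Lemmas \ref{max} and \ref{lev} are two forms of this observation. The versions of \eqref{mw} for $p<2$ that we know have $n^{1+1/p}$ in the denominator and concern laws of large numbers (cf.\ \cite{Cu2}).

The deduction of $m\in L^2$ from \eqref{growth} follows \cite{EJ}. The superposition of moving averages of dyadic lengths in Theorem \ref{t3} is taken from \cite{Vo}.
\end{remark}

\section{Proofs}

The letters $C,c$ denote positive constants which may change from line to line. The operator $Q$ is a positive contraction of $L^1(\F_0)$ and $L^\infty(\F_0)$, and it preserves expectations. For $F\ge0$ let $MF=\sup_nn^{-1}\sum_{i<n}Q^iF$. Hopf's inequality $\mu(MF>t)\le\|F\|_1/t$ (see \cite{Kr}) gives, for every event $A$,
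\begin{equation}\label{hopf}
E\big(1_A\sqrt{MF}\big)\le\int_0^\infty\min\{\mu(A),\|F\|_1t^{-2}\}\,dt=2\sqrt{\mu(A)\|F\|_1}.
\end{equation}

For $k\ge0$ let $h_k$ be the solution of $(1+2^{-k})h_k-Qh_k=f$. Then
\begin{equation}\label{res}
h_k=\sum_{n=1}^\infty p_{k,n}V_n,\qquad p_{k,n}=2^{-k}(1+2^{-k})^{-n-1}\le2^{-k}2^{-n/2^k},
\end{equation}
and $\sum_np_{k,n}\le1$. With the martingale difference $m_k=Uh_k-Qh_k$ we have
\begin{equation}\label{dec}
S_n(f)=S_n(m_k)+h_k-U^nh_k+2^{-k}S_n(h_k).
\end{equation}
Put
\[
g_k=h_{k+1}-h_k,\qquad d_k=m_{k+1}-m_k=Ug_k-Qg_k,\qquad H_k=|h_k|+|h_{k+1}| .
\]
Since $g_k-Qg_k=2^{-k}h_k-2^{-k-1}h_{k+1}$,
\begin{equation}\label{gk}
|g_k|\le H_k,\qquad|g_k-Qg_k|\le2^{-k}H_k .
\end{equation}
The identity $S_n(d_k)=U^ng_k-g_k+S_n(g_k-Qg_k)$ then gives, for $N=2^k$,
\begin{equation}\label{blk}
\begin{aligned}
|S_N(d_k)|&\le H_k+U^NH_k+N^{-1}S_N(H_k),\\
\max_{0\le i\le N}|U^ig_k|&\le H_k+\max_{i\le N}|S_i(d_k)|+N^{-1}S_N(H_k).
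\end{aligned}
\end{equation}

\heading{1. A maximal inequality in $L^1$.}

\begin{lemma}\label{cvx}
Let $\Phi$ be convex and Lipschitz, with right derivative $\Phi'$, and let $v\in L^1(\F_0)$. Then
\[
\|Q\Phi(v)-\Phi(v)\|_1\le2E\,|\Phi'(v)(v-Qv)| .
\]
\end{lemma}

\begin{proof}
The function $Q\Phi(v)-\Phi(v)$ has mean zero, so its $L^1$ norm is twice that of its negative part. By convexity it is at least $\Phi(Qv)-\Phi(v)\ge-\Phi'(v)(v-Qv)$.
\end{proof}

\begin{lemma}\label{max}
Let $N\ge1$ and $1\le L\le\infty$. Let $v,H\in L^1(\F_0)$ satisfy $|v|\le H$ and $|v-Qv|\le H/N$. Put $d=Uv-Qv$ and
\[
W=\max_{1\le n\le N}\frac{E_0|S_n(d)|}{\sqrt n}.
\]
Then there is $A\in\F_0$ with $\mu(A)\ge1-2^{-L}$ and $E(W1_A)\le C\|H\|_{[L]}/\sqrt N$, where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
We may assume $a=\|H\|_1>0$. Let $\eta=v-Qv$. For integers $0\le l\le L+1$ put $x_l=2^la$ and
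\[
A_0=\{|v|\le a\},\qquad A_l=\{x_{l-1}<|v|\le x_l\}\quad(l\ge1).
\]
The union $A$ of these sets has measure at least $1-2^{-L}$ by Markov's inequality. Since $S_n(d)=U^nv-v+S_n(\eta)$, the main task is to estimate $E_0|U^nv-v|$.

Fix $l$ and write $x=x_l$. Let $\Phi$ be the convex function with $\Phi(0)=0$ and $\Phi'(y)=\max\{-2,\min\{2,y/x\}\}$. For $|z|\le x$ and any $y$,
\[
B(y,z):=\Phi(y)-\Phi(z)-\Phi'(z)(y-z)\ge\tfrac12\min\{(y-z)^2/x,\ |y-z|\},
\]
because $\Phi''=1/x$ on $[z-x,z+x]$. Hence $|y-z|\le\sqrt{2xB}+2B$. With $b=E_0B(U^nv,v)$ we get, on $A_l$,
\[
E_0|U^nv-v|\le\sqrt{2xb}+2b .
\]
We use this where $b\le x$. Where $b>x$ we use instead
\[
E_0|U^nv-v|\le2|v|+(Q^n|v|-|v|)\le2x+\sum_{i<n}Q^i\beta,\qquad\beta=\big|Q|v|-|v|\big| .
\]
In both cases
\begin{equation}\label{a1}
E_0|S_n(d)|\le4\sqrt{xb}+\sum_{i<n}Q^i(\beta+|\eta|)\quad\text{on }A_l .
\end{equation}
For $n\le N$ the last sum, divided by $\sqrt n$, is at most
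\[
R=\sum_{i<N}(i+1)^{-1/2}Q^i(\beta+|\eta|).
\]
Lemma \ref{cvx} gives $\|\beta\|_1\le2a/N$, so $ER\le6a/\sqrt N$.

Next we bound $b$. We have $b=Q^n\Phi(v)-\Phi(v)-\Phi'(v)(Q^nv-v)$. On $A_l$, $|\Phi'(v)|\le1$, and everywhere $N|\eta|\le x+H1_{\{H>x\}}$. Telescoping both differences, we obtain on $A_l$
\begin{equation}\label{a2}
b\le\frac nN\,(x+MF_l),\qquad F_l=N|Q\Phi(v)-\Phi(v)|+H1_{\{H>x\}} .
\end{equation}
As $|\Phi'(v)|\le2\min\{1,H/x\}$, Lemma \ref{cvx} yields
\[
\|F_l\|_1\le5\tau_l,\qquad\tau_l=E\big(H\min\{1,H/x_l\}\big).
\]
By \eqref{a1} and \eqref{a2}, $W\le R+4N^{-1/2}(x_l+\sqrt{x_lMF_l})$ on $A_l$. We integrate by means of \eqref{hopf} and sum over $l$:
\begin{align*}
\sqrt N\,E(W1_A)&\le Ca+C\sum_l\Big(x_l\mu(A_l)+\sqrt{x_l\mu(A_l)\tau_l}\Big)\\
&\le Ca+C\sum_lx_l\mu(A_l)\sqrt{l+1}+C\sum_l\frac{\tau_l}{\sqrt{l+1}} .
\end{align*}
Let $\lambda=\min\{L,1+\log^+(H/a)\}$. On $A_l$, $l\ge1$, we have $x_l\le2H$ and $l+1\le3\lambda$. Also
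\[
\sum_{0\le l\le L+1}\frac{\min\{1,H/x_l\}}{\sqrt{l+1}}\le C\sqrt\lambda .
\]
Therefore $\sqrt N\,E(W1_A)\le CE(H\sqrt\lambda)$. Finally $H^*(u)\le a/u$, so $E(H\sqrt\lambda)\le\|H\|_{[L]}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Put $L_k=2\log(k+2)$ and $c_k=2^{-k/2}\|H_k\|_{[L_k]}$. With $t=n2^{-k}$ we have $L_k\le C\ell(n)(1+|\log t|)$. Moreover $\|h\|_{[sL]}\le\sqrt s\,\|h\|_{[L]}$ for $s\ge1$. So \eqref{res} gives
\[
\sum_k2^{-k/2}\|h_k\|_{[L_k]}\le C\sum_n\frac{\|V_n\|_{[\ell(n)]}}{n^{3/2}}\sum_kt^{3/2}2^{-t}(1+|\log t|)^{1/2}.
\]
The inner sum is bounded uniformly in $n$, hence $\sum_kc_k<\infty$.

\smallskip
\emph{The martingale.} By \eqref{gk}, Lemma \ref{max} applies with $v=g_k$, $H=H_k$, $N=2^k$, $L=L_k$. Call the resulting maximal function $W_k$. Both $\sum2^{-L_k}$ and $\sum c_k$ are finite, so by the Borel--Cantelli lemma
\[
\rho_k:=\sum_{j\ge k}W_j<\infty\quad\text{and}\quad\rho_k\to0\quad\text{a.s.}
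\]
In particular $\sum_jE_0|d_j|<\infty$ a.s. Thus $m=\lim m_k$ exists a.s.\ and is a martingale difference, and
\begin{equation}\label{mm}
E_0|S_n(m-m_k)|\le\rho_k\sqrt n\qquad(n\le2^k).
\end{equation}
Let $B\in\F_0$ be a set on which $\rho_0$ is bounded. For $i\le2^k$ the series $\sum_{j\ge k}1_BS_i(d_j)$ converges in $L^1$, so $(1_BS_i(m-m_k))_{i\le2^k}$ is an integrable martingale. Such sets exhaust $\Omega$, and Doob's inequality gives
\begin{equation}\label{b1}
\mu\Big(\max_{i\le2^k}|S_i(m-m_k)|>\varepsilon2^{k/2}\ \Big|\ \F_0\Big)\le\rho_k/\varepsilon\to0\quad\text{a.s.}
\end{equation}

\emph{The coboundary.} Choose $\delta_k\searrow0$ with $\sum c_k/\delta_k<\infty$. By \eqref{blk} and Doob's inequality,
\[
\mu\Big(\max_{0\le i\le2^k}|U^ig_k|>\delta_k2^{k/2}\Big)\le Cc_k/\delta_k ,
\]
so almost surely only finitely many of these events occur. Hence
\[
g=h_0+\sum_{j\ge0}g_j1_{\{|g_j|>\delta_j2^{j/2}\}}
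\]
is well defined. Recall that $h_k=h_0+\sum_{j<k}g_j$. Almost surely, for large $k$, the terms of $U^ig$ with $j\ge k$ vanish for all $0\le i\le2^k$, and therefore
\begin{equation}\label{b2}
\max_{0\le i\le2^k}|U^i(h_k-g)|\le\sum_{j<k}\delta_j2^{j/2}=o(2^{k/2}).
\end{equation}
Also $\sum_k2^{-3k/2}ES_{2^k}(|h_k|)\le\sum c_k$, so
\begin{equation}\label{b3}
2^{-k}S_{2^k}(|h_k|)=o(2^{k/2})\quad\text{a.s.}
\end{equation}
For $r=f-m-g+Ug$, identity \eqref{dec} becomes
\[
S_i(r)=S_i(m_k-m)+(h_k-g)-U^i(h_k-g)+2^{-k}S_i(h_k).
\]
Take $k$ with $2^{k-1}<n\le2^k$. Then \eqref{b1}, \eqref{b2}, \eqref{b3} and conditional dominated convergence give \eqref{rem}.

\smallskip
\emph{Square integrability.} Assume \eqref{growth}, and fix $B$ as above with $\mu(B)>0$. For $2^{k-1}<n\le2^k$, \eqref{dec} gives
\begin{equation}\label{b4}
\|S_n(f-m_k)\|_1\le3\|h_k\|_1=o(\sqrt n).
\end{equation}
Together with \eqref{mm}, this shows that $\|1_BS_n(m)\|_1\le K\sqrt n$ for some $K$ and infinitely many $n$. Burkholder's weak type inequality \cite{Bu} says that the square function of a martingale $(M_i)_{i\le n}$ exceeds $t$ with probability at most $3\|M_n\|_1/t$. For these $n$ we thus have
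\[
\mu\big(B\cap\{S_n(m^2)>s^2n\}\big)\le3K/s\qquad(s>0).
\]
If $Em^2=\infty$, the left side tends to $\mu(B)$ for every $s$ by the ergodic theorem, which is impossible. So $m\in L^2$.

By \eqref{rem}, the quenched invariance principle passes from $m$ to $m+r=f-g+Ug$. Since $(g-U^ng)/\sqrt n\to0$ in probability, the CLT for $f$ follows.

Finally, under the first condition in \eqref{two} we may take $L_k=\infty$ throughout. Then $E\rho_k\to0$, and \eqref{mm}, \eqref{b4} give $\|S_n(f-m)\|_1=o(\sqrt n)$, as stated in Remark 3.
\end{proof}

\heading{2. Summation of the martingale differences in $L^2$.}

The following lemma replaces the triangle inequality used under \eqref{mw}. Its proof splits each term according to its size, as in the Marcinkiewicz interpolation theorem.

\begin{lemma}\label{lev}
Let $\delta>0$, let $\mathcal G_0\supset\mathcal G_1\supset\cdots$ be $\sigma$-algebras, and let $X_k\ge0$ be square integrable. Put $Y_k=E(X_k^2\,|\,\mathcal G_k)^{1/2}$. Then
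\[
E\Big(\sum_kX_k\Big)^2\le C\sum_k2^{2\delta k}E\,\Psi(2^{-\delta k}Y_k),
\]
where $C$ depends only on $\delta$ and $q$.
\end{lemma}

\begin{proof}
For $i\in\mathbb Z$ let $B_{k,i}=\{2^i\le2^{-\delta k}Y_k<2^{i+1}\}\in\mathcal G_k$ and $X_{k,i}=X_k1_{B_{k,i}}$. Then $X_k=\sum_iX_{k,i}$. For $j\le k$, the Cauchy--Schwarz inequality given $\mathcal G_j$ and the concavity of the square root yield
\begin{align*}
E(X_{j,i}X_{k,i})&\le2^{i+1+\delta j}E\big[E(X_{k,i}^2|\mathcal G_j)^{1/2}\big]\le2^{i+1+\delta j}E\big[E(X_{k,i}^2|\mathcal G_k)^{1/2}\big]\\
&=2^{i+1+\delta j}E(Y_k1_{B_{k,i}})\le2\cdot2^{-\delta(k-j)}E(Y_k^21_{B_{k,i}}).
\end{align*}
Hence $\|\sum_kX_{k,i}\|_2^2\le C\sum_kE(Y_k^21_{B_{k,i}})$. Because $\sum_i(1+|i|)^{-q}<\infty$,
\[
\Big\|\sum_kX_k\Big\|_2^2\le\Big(\sum_i\Big\|\sum_kX_{k,i}\Big\|_2\Big)^2\le C\sum_k\sum_i(1+|i|)^qE(Y_k^21_{B_{k,i}}).
\]
On $B_{k,i}$ we have $1+|i|\le2(1+|\log(2^{-\delta k}Y_k)|)$, and the lemma follows.
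\end{proof}

We need some properties of $\Psi$. Clearly $\Psi(xy)\le\Psi(x)\Psi(y)$. Also $\Psi$ is equivalent, up to constant factors, to $\Psi_1(x)=x^2(3q+|\log|x||)^q$, and $\Psi_1(x)^{2/3}/x$ is increasing on $(0,\infty)$. Consequently
\[
c\,\Theta^{3/2}\le\Psi\le C\,\Theta^{3/2},\qquad\text{where }\ \Theta(x)=\int_0^{|x|}\Psi_1(s)^{2/3}\,\frac{ds}s\ \text{ is convex}.
\]
Up to constants, then, $\Psi$ is increasing in $|x|$ and satisfies Jensen's inequality. Doob's $L^{3/2}$ inequality for the submartingale $\Theta(M_i)$, and the Burkholder--Davis--Gundy inequality for convex functions of moderate growth \cite{Bu}, show that every martingale with $M_0=0$ satisfies
\begin{equation}\label{bdg}
E\,\Psi\Big(\Big(\sum_{i\le N}(M_i-M_{i-1})^2\Big)^{1/2}\Big)+E\,\Psi\big(\max_{i\le N}|M_i|\big)\le CE\,\Psi(M_N).
\end{equation}

\begin{lemma}\label{sum}
Assume \eqref{sq} and put $g_k^\sharp=\max_{0\le i<2^k}|U^{-i}g_k|$. Then the functions
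\[
\Delta_J=\sum_{k\ge J}|d_k|,\qquad Z_J=\sum_{k\ge J}2^{(2\gamma-1)k}\Psi(2^{-\gamma k}g_k^\sharp)
\]
satisfy $\Delta_0\in L^2$ and $Z_0\in L^1$.
\end{lemma}

\begin{proof}
Let $t=n2^{-k}$. By \eqref{res}, Jensen's inequality and the submultiplicativity of $\Psi$,
\begin{align*}
\sum_k2^{(2\gamma-1)k}E\Psi(2^{-\gamma k}h_k)&\le C\sum_nE\Psi(V_n/n^\gamma)\sum_k2^{(2\gamma-1)k}p_{k,n}\Psi(t^\gamma)\\
&\le C\sum_nn^{2\gamma-2}E\Psi(V_n/n^\gamma)\sum_kt^22^{-t}(1+\gamma|\log t|)^q .
\end{align*}
The inner sum is bounded uniformly in $n$. So the numbers $c_k=2^{(2\gamma-1)k}E\Psi(2^{-\gamma k}H_k)$ are summable. By \eqref{blk}, \eqref{bdg} and stationarity,
\[
2^{(2\gamma-1)k}\Big[E\Psi\big(2^{-\gamma k}S_{2^k}(d_k^2)^{1/2}\big)+E\Psi(2^{-\gamma k}g_k^\sharp)\Big]\le Cc_k .
\]
This gives $Z_0\in L^1$.

Fix $K$ and consider $\Omega\times\{0,\dots,2^K-1\}$, with the uniform measure on the second factor. For $k\le K$ let $X_k(\omega,i)=|d_k(T^i\omega)|$, and let $\mathcal G_k$ be generated by $\mathcal A$ and the dyadic intervals of length $2^k$. Then $Y_k$ is distributed as $2^{-k/2}S_{2^k}(d_k^2)^{1/2}$, and $\sum_{k\le K}X_k$ as $\sum_{k\le K}|d_k|$. Lemma \ref{lev} with $\delta=\gamma-1/2$ gives $\|\sum_{k\le K}|d_k|\|_2^2\le C\sum_kc_k$. Now let $K\to\infty$.
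\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
By Lemma \ref{sum}, $m_k$ converges in $L^2$ to a martingale difference $m$, and $|m-m_k|\le\Delta_J$ for $k\ge J$. Let $2^{k-1}<n\le2^k$ and $k\ge J$. By \eqref{dec},
\[
\max_{i\le n}|S_i(f-m)|\le\max_{i\le n}|S_i(m-m_k)|+3\max_{0\le i\le n}|U^ih_k| .
\]
Doob's inequality bounds the conditional second moment of the first term by $4E_0S_n(\Delta_J^2)$.

For the second term, apply Lemma \ref{lev} with $\delta=\gamma$ to constants, and note that $|U^ig_j|\le U^sg_j^\sharp$ for $i\le s<i+2^j$. For $0\le i\le n$ this gives
\begin{align*}
U^i(h_k-h_J)^2&\le C\sum_{J\le j<k}2^{2\gamma j}\Psi(2^{-\gamma j}U^ig_j)\\
&\le C\sum_{J\le j<k}2^{(2\gamma-1)j}\sum_{s=i}^{i+2^j-1}U^s\Psi(2^{-\gamma j}g_j^\sharp)\le CS_{4n}(Z_J).
\end{align*}
Consequently, for every $t>0$,
\[
E_0\max_{i\le n}S_i(f-m)^2\le Ct+CE_0S_{4n}(Z),\qquad Z=\Delta_J^2+Z_J+h_J^21_{\{h_J^2>t\}} .
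\]
Here $n^{-1}E_0S_n(Z)=n^{-1}\sum_{i<n}Q^iE_0Z$. This converges a.s.\ by Hopf's ergodic theorem \cite{Kr}, and it converges in $L^1$ to $EZ$ by the ergodicity of $T$. Letting $n\to\infty$, then $t\to\infty$, then $J\to\infty$, we obtain both assertions about $f-m$.

Finally, $\Theta(V_n/n)\le n^{-1}\sum_{i<n}\Theta(Q^if)$. Hardy's inequality with exponent $3/2$ therefore gives
\[
\sum_{n\ge1}\Psi(V_n/n)\le C\sum_{n\ge0}\Psi(Q^nf).
\]
On bounded sets $\Psi(x)\le C|x|^p$ for $p<2$, which gives the last statement.
\end{proof}

\heading{3. The counterexample.}

The approximating martingale difference will travel slowly along the unit sphere of $L^2$. This keeps the variance linear while the limit law changes. We first choose the functions which make it move as fast as the norm $\|\cdot\|_\X$ allows. Let $G$ denote a standard normal variable.

\begin{lemma}\label{psi}
For each $k\ge16$ there is an odd function $\psi_k$ with $|\psi_k|\le k^{1/4}$, $\|\psi_k(G)\|_\X\le1$, and
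\[
\alpha_k:=E(G\psi_k(G))\ge c\,\kappa_{2^k},
\]
where $c$ is an absolute constant.
\end{lemma}

\begin{proof}
Take $h=h^*$ with $\|h\|_\X\le1$ and $\|h\|_{[\ell(2^k)]}\ge\kappa_{2^k}/2$. Let $u_k=k^{-1/4}\le1/2$, and let $\tilde h$ be obtained from $h$ by replacing it on $(0,u_k)$ by its average. Then $\|\tilde h\|_\X\le1$ and $\tilde h\le k^{1/4}$. Put $\psi_k(y)=\operatorname{sgn}(y)\,\tilde h(P(|G|>|y|))$ for $y\ne0$, and $\psi_k(0)=0$. Then $|\psi_k(G)|$ is distributed as $\tilde h$, and $\alpha_k=\int_0^1\tilde h\,G^*du$.

We have $G^*(u)\ge c\sqrt{\log(2/u)}$ on $(0,1/2]$. In particular $G^*\ge c\sqrt{\ell(2^k)}$ on $(0,u_k)$, where $\tilde h$ and $h$ have the same integral. Hence
\[
\alpha_k\ge c\int_0^{1/2}h(u)\min\{\ell(2^k),\log(2/u)\}^{1/2}du\ge\frac c2\,\|h\|_{[\ell(2^k)]},
\]
the integrand being nonincreasing.
\end{proof}

From now on $k\ge16$. Put $b_k=\min\{a_{2^k},1/k\}$ and $s_k=\alpha_kb_k\le k^{-3/4}$. We claim that $\sum s_k=\infty$. Since $1\le\kappa_n\le\kappa_{2n}\le C\kappa_n$, the hypothesis gives $\sum a_{2^k}\kappa_{2^k}=\infty$. This proves the claim if $b_k=a_{2^k}$ for all large $k$. Otherwise $\sum_{k/2\le j\le k}b_j\ge1/2$ for infinitely many $k$, and the claim holds as well.

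Let $u_1,u_2,\dots$ be the canonical basis of the sequence space $\ell^2$. Let $\Gamma$ be the path with unit speed which runs along a segment from $0$ to $u_1$, and then along quarter circles from $u_1$ to $u_2$, from $u_2$ to $u_3$, and so on. Define
\[
D_k=(D_{k,l})_{l\ge1}=\Gamma\Big(\sum_{16\le j<k}s_j\Big),\qquad t_{k,l}=\frac{D_{k+1,l}-D_{k,l}}{\alpha_k}.
\]
For each $k$, at most three of the $t_{k,l}$ are nonzero, and $\sum_lt_{k,l}^2\le b_k^2$. For each $l$, only finitely many $t_{k,l}$ and $D_{k,l}$ are nonzero. The numbers $w_l=\sum_kt_{k,l}^2\sqrt k$ satisfy
\[
\sum_lw_l\le\sum_kk^{-3/2}<\infty .
\]
We also fix $n_l=2^{j_l}\to\infty$ such that $\|D_{j_l}-u_l\|\to0$. This is possible because $s_k\to0$.

Let $T$ be the Bernoulli shift generated by independent standard normal variables $U^ie_l$, $U^ie_l'$ $(i\in\mathbb Z,\ l\ge1)$. Let $\F_0$ be generated by those with $i\le0$. Put
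\[
G_{k,l}=2^{-k/2}\sum_{i=0}^{2^k-1}U^{-i}e_l,\qquad f_l=\sum_kt_{k,l}2^{-k/2}\psi_k(G_{k,l}).
\]
Write $f_l=f_l'+f_l''$, where $f_l'$ is obtained by replacing $\psi_k(y)$ with $\alpha_ky$. Thus $f_l'$ is the component of $f_l$ in the first Wiener chaos.

For even $l$ let $\theta_l=1$. For odd $l$ let $\theta_l=\sqrt2$ if $\sum_{0\le i<N_l}U^{-i}e_l'>0$, and $\theta_l=0$ otherwise. Then $E\theta_l^2=1$. We take $N_l$ so large that
\begin{equation}\label{th}
\begin{gathered}
\mu(U^i\theta_l=\theta_l\text{ for }0\le i<n_l)\ge1-2^{-l},\\
\sum_{i\in\mathbb Z}|1-E(\theta_lU^i\theta_l)|\,|E(f_l'U^if_l')|\le2^{-l}.
\end{gathered}
\end{equation}
This is possible because the last sum has a fixed finite number of nonzero terms. Finally let
\[
f=\sum_l\theta_lf_l .
\]
The series converges uniformly, so $f$ is bounded. The processes $(U^i(\theta_lf_l))_i$, $l\ge1$, are centered and mutually independent.

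We use a standard consequence of Mehler's formula. If $(G,G')$ is a normal pair with standard marginals and correlation $\rho$, and the Hermite expansions of $\varphi,\psi$ start at order $\nu$ or later, then
\begin{equation}\label{meh}
|E\varphi(G)\psi(G')|\le|\rho|^\nu\|\varphi(G)\|_2\|\psi(G)\|_2 .
\end{equation}
The correlation of $G_{k,l}$ and $U^iG_{k',l}$ lies in $[0,2^{-|k-k'|/2}]$. It vanishes for all but at most $2^{\max\{k,k'\}+1}$ values of $i$.

\begin{lemma}\label{ce}
Assertions {\rm(i)} and {\rm(ii)} of Theorem \ref{t3} hold.
\end{lemma}

\begin{proof}
By independence,
\[
Q^if=\sum_l\sum_{k:\,2^k>i}t_{k,l}2^{-k/2}\,E_0(U^i\theta_l)\,E_0\big(U^i\psi_k(G_{k,l})\big).
\]
Hence $\|Q^if\|_\X\le C\sum_{2^k>i}b_k2^{-k/2}\le Ca_i/\sqrt i$ for $i\ge1$. Since $(a_n)$ is slowly varying, summation gives $\|V_n\|_\X\le Ca_n\sqrt n$.

Terms with different $l$ are orthogonal. To compute the expectation of a product of two conditional expectations, replace the variables of positive index in one factor by independent copies. Then \eqref{meh} with $\nu=1$ gives
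\[
\big|E\big[E_0(U^i\psi_k(G_{k,l}))\,E_0(U^{i'}\psi_{k'}(G_{k',l}))\big]\big|\le2^{-|k-k'|/2}(kk')^{1/4}.
\]
In $V_n$ each pair $(k,l)$ contributes $\min\{n,2^k\}$ terms, and $\sum_nn^{-3/2}\min\{n,2^k\}\le C2^{k/2}$. Therefore
\[
\sum_{n,n'}\frac{|E(V_nV_{n'})|}{(nn')^{3/2}}\le C\sum_l\sum_{k,k'}|t_{k,l}t_{k',l}|(kk')^{1/4}2^{-|k-k'|/2}\le C\sum_lw_l<\infty .
\]
The partial sums of \eqref{dl} thus form a Cauchy sequence in $L^2$.
\end{proof}

\begin{lemma}\label{var}
With $j=\lfloor\log n\rfloor$ we have, as $n\to\infty$,
\begin{equation}\label{lin}
\sum_l\|S_n(f_l')-D_{j,l}S_n(e_l)\|_2^2=o(n).
\end{equation}
Moreover $\|S_n(f_l'')\|_2^2\le Cw_ln$, and
\begin{equation}\label{vl}
\|S_n(\theta_lf_l)\|_2^2=\|S_n(f_l')\|_2^2+n\varepsilon_l(n),
\end{equation}
where $|\varepsilon_l(n)|\le2^{-l}+Cw_l$ and $\sigma_l^2=\lim_n\varepsilon_l(n)$ exists.
\end{lemma}

\begin{proof}
We have $f_l'=\sum_k(D_{k+1,l}-D_{k,l})\bar e_{k,l}$, where $\bar e_{k,l}=2^{-k}\sum_{i<2^k}U^{-i}e_l$. Also
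\[
\|S_n(\bar e_{k,l}-e_l)\|_2\le2\cdot2^{k/2},\qquad\|S_n(\bar e_{k,l})\|_2\le n2^{-k/2}.
\]
Use the first bound for $k<j$ and the second for $k\ge j$. By Minkowski's inequality, the square root of the left side of \eqref{lin} is at most
\[
2\sum_{k<j}s_k2^{k/2}+n\sum_{k\ge j}s_k2^{-k/2}=o(\sqrt n).
\]
Next, \eqref{meh} with $\nu=2$ gives
\[
\sum_{i\in\mathbb Z}|E(f_l''U^if_l'')|\le2\sum_{k,k'}|t_{k,l}t_{k',l}|(kk')^{1/4}2^{-|k-k'|/2}\le Cw_l .
\]
The covariance of $\theta_lf_l$ at lag $i$ equals
\[
E(\theta_lU^i\theta_l)\,\big[E(f_l'U^if_l')+E(f_l''U^if_l'')\big],
\]
and it vanishes for large $|i|$. The remaining assertions now follow from \eqref{th}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
It remains to prove (iii) and (iv). By \eqref{lin}, $\|S_n(f_l')\|_2^2/n\to0$ for each fixed $l$, whereas $\sum_l\|S_n(f_l')\|_2^2/n\to1$. So $\sigma_l^2\ge0$ is the asymptotic variance of $\theta_lf_l$. By \eqref{vl} and dominated convergence,
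\[
\|S_n(f)\|_2^2/n\to\sigma^2:=1+\sum_l\sigma_l^2<\infty .
\]

Now take $n=n_l$ and fix $J$. For $l>J$, split $S_n(f)/\sqrt n$ into three independent parts.

The functions $\theta_jf_j$ with $j\le J$ are bounded and finitely dependent. By Theorem \ref{t2}, their contribution converges in distribution to $\mathcal N(0,\sum_{j\le J}\sigma_j^2)$ as $l\to\infty$.

Since $\|D_{j_l}-u_l\|\to0$, \eqref{lin} and \eqref{vl} show that the contribution of the indices $j>J$, $j\ne l$, has variance at most $o(1)+\sum_{j>J}(2^{-j}+Cw_j)$.

For $j=l$, by \eqref{th} we have $S_n(\theta_lf_l)=\theta_lS_n(f_l)$ outside a set of measure $2^{-l}$. By Lemma \ref{var}, $\|S_n(f_l)-S_n(e_l)\|_2=o(\sqrt n)$. So this contribution differs from $\theta_lS_n(e_l)/\sqrt n$ by a term which tends to $0$ in probability. The law of $\theta_lS_n(e_l)/\sqrt n$ is $\mathcal N(0,1)$ for even $l$, and $\frac12\delta_0+\frac12\mathcal N(0,2)$ for odd $l$.

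Letting $l\to\infty$ and then $J\to\infty$, we find that the limit laws along even and odd $l$ are these two laws convolved with $\mathcal N(0,\sigma^2-1)$. This is (iv).
\end{proof}

\begin{thebibliography}{De-M-P}
\bibitem[B-S]{BS} Bennett, C. and Sharpley, R., \emph{Interpolation of Operators}, Academic Press, Boston, 1988.
\bibitem[Bu]{Bu} Burkholder, D.L., \emph{Distribution function inequalities for martingales}, Ann. Probab. 1 (1973), 19--42.
\bibitem[Cu 1]{Cu1} Cuny, C., \emph{Pointwise ergodic theorems with rate and application to limit theorems for stationary processes}, arXiv:0904.0185.
\bibitem[Cu 2]{Cu2} Cuny, C., \emph{Limit theorems under the Maxwell--Woodroofe condition in Banach spaces}, arXiv:1403.0772.
\bibitem[Cu-M]{CM} Cuny, C. and Merlev\`ede, F., \emph{On martingale approximations and the quenched weak invariance principle}, Ann. Probab. 42 (2014), 760--793.
\bibitem[De]{De} Dedecker, J., \emph{On the optimality of McLeish's conditions for the central limit theorem}, C. R. Math. 353 (2015), 557--561.
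\bibitem[De-M]{DM} Dedecker, J. and Merlev\`ede, F., \emph{Some remarks on Gordin--Lif\v sic's condition for martingale approximations}, arXiv:2510.20501.
\bibitem[De-M-P]{DMP} Dedecker, J., Merlev\`ede, F. and Peligrad, M., \emph{A quenched weak invariance principle}, Ann. Inst. H. Poincar\'e Probab. Statist. 50 (2014), 872--898.
\bibitem[De-R]{DR} Dedecker, J. and Rio, E., \emph{On the functional central limit theorem for stationary processes}, Ann. Inst. H. Poincar\'e Probab. Statist. 36 (2000), 1--34.
\bibitem[D-L 1]{DL1} Derriennic, Y. and Lin, M., \emph{Sur le th\'eor\`eme limite central de Kipnis et Varadhan pour les cha\^\i nes r\'eversibles ou normales}, C. R. Acad. Sci. Paris 323 (1996), 1053--1057.
\bibitem[D-L 2]{DL2} Derriennic, Y. and Lin, M., \emph{The central limit theorem for Markov chains with normal transition operators, started at a point}, Probab. Theory Relat. Fields 119 (2001), 508--528.
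\bibitem[E-J]{EJ} Esseen, C.-G. and Janson, S., \emph{On moment conditions for normed sums of independent variables and martingale differences}, Stoch. Proc. Appl. 19 (1985), 173--182.
\bibitem[G]{G} Gordin, M.I., in: Abstracts of Communications, International Conference on Probability Theory, Vilnius, vol. 1 (1973), 173--174.
\bibitem[G-L]{GL} Gordin, M.I. and Lif\v sic, B.A., \emph{A remark about a Markov process with normal transition operator}, Third Vilnius Conference on Probability and Statistics 1 (1981), 147--148.
\bibitem[K-V]{KV} Kipnis, C. and Varadhan, S.R.S., \emph{Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions}, Comm. Math. Phys. 104 (1986), 1--19.
\bibitem[Kl-Vo]{KlVo} Klicnarov\'a, J. and Voln\'y, D., \emph{On the exactness of the Wu--Woodroofe approximation}, Stoch. Proc. Appl. 119 (2009), 2158--2165.
\bibitem[Kr]{Kr} Krengel, U., \emph{Ergodic Theorems}, de Gruyter, Berlin, 1985.
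\bibitem[M-Wo]{MW} Maxwell, M. and Woodroofe, M., \emph{Central limit theorems for additive functionals of Markov chains}, Ann. Probab. 28 (2000), 713--724.
\bibitem[P-U]{PU} Peligrad, M. and Utev, S., \emph{A new maximal inequality and invariance principle for stationary sequences}, Ann. Probab. 33 (2005), 798--815.
\bibitem[To]{To} T\'oth, B., \emph{Comment on a theorem of M. Maxwell and M. Woodroofe}, arXiv:1207.7173.
\bibitem[Vo]{Vo} Voln\'y, D., \emph{Martingale approximation and optimality of some conditions for the central limit theorem}, arXiv:0912.2864.
\end{thebibliography}

\end{document}
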